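\documentclass{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Parametric Presburger arithmetic: No finite set of lattice point counts generates the rest}
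\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The counting function of a one-parameter Presburger family is an eventual quasi-polynomial, so it can be written using arithmetic and the floor function. Bogart, Goodrick, Nguyen and Woods asked whether nice formulas exist for more parameters, and ruled them out for a family with alternating quantifiers, assuming $\mathsf P\ne\mathsf{NP}$. We prove an obstruction that is unconditional and needs no quantifiers. For every $d\ge1$, the number of lattice points in a parallelepiped of dimension $d+1$ is not a finite expression in arithmetic operations, case distinctions, floors, gcds, modular inverses, and lattice point counts or Dedekind sums of dimension at most $d$, however these are nested. Hence no finite list of lattice point counting functions generates all the others, even for two parameters. The case $d=1$ shows that floors, gcds and modular inverses cannot count the lattice points in a right triangle.
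\end{abstract}

\maketitle

\section{Introduction}

This paper is about formulas for the size of a set
\begin{equation}\label{eq:family}
S_\bt=\{x\in\Z^d:\ \Theta_\bt(x)\},\qquad \bt=(t_1,\dots,t_k)\in\Z^k,
\end{equation}
where $\Theta_\bt$ is a fixed Boolean combination of linear inequalities with coefficients in $\Z[\bt]$. We call \eqref{eq:family} a \emph{quantifier-free $k$-parametric family of dimension $d$}. Allowing quantified integer variables in $\Theta_\bt$ gives the general families of parametric Presburger arithmetic. Bogart, Goodrick, Nguyen and Woods \cite{BGNW} asked when $|S_\bt|$ is a nice function of $\bt$, and left the meaning of ``nice'' open. Three classical examples, with positive parameters, show what one might hope for.

\begin{eg}
The set $\{x\ge0: t_1x\le t_2\}$ has $\floor{t_2/t_1}+1$ elements.
\end{eg}

\begin{eg}
Let $t_1,t_2$ be coprime. The number of solutions of $t_1x_1+t_2x_2=t_3$ in $\N^2$ is
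\[
\frac{t_3}{t_1t_2}-\Big\{\frac{\bar t_2t_3}{t_1}\Big\}-\Big\{\frac{\bar t_1t_3}{t_2}\Big\}+1,
\]
where $\bar t_1$ inverts $t_1$ modulo $t_2$ and $\bar t_2$ inverts $t_2$ modulo $t_1$ (see \cite{BR}).
\end{eg}

\begin{eg}
Let $t_1,t_2,t_3$ be pairwise coprime. Mordell \cite{Mordell} showed that the number of $x\in\N^3$ with $\sum_i x_i/t_i\le1$ is a rational function of $\bt$ minus $s(t_2t_3,t_1)+s(t_3t_1,t_2)+s(t_1t_2,t_3)$, where $s$ is the classical Dedekind sum.
\end{eg}

Each example brings in one new function: the floor, the modular inverse, the Dedekind sum. If this process stopped, the functions collected along the way would play the role for several parameters that quasi-polynomials play for one.

\begin{quest}\label{q:main}
Is there a finite list of such functions from which all lattice point counting functions can be built?
\end{quest}

\subsection{Closed formulas}
We allow a generous meaning of ``built''.

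\begin{definition}
Let $\mathcal F$ be a set of partial functions of rational arguments. A \emph{closed formula over $\mathcal F$} is a finite expression made from variables, rational constants, the operations $+,-,\times,\div$, case distinctions by the sign of a subexpression, the floor, the gcd, the least nonnegative modular inverse, and members of $\mathcal F$. These may be nested in any way. The formula is \emph{elementary} if $\mathcal F=\varnothing$.
\end{definition}

Let $\cC_d$ be the set of all weighted counting functions
\[
\bt\longmapsto\sum_{x\in S_\bt}x^\mu ,
\]
where $x^\mu$ is a monomial and $S_\bt$ is a quantifier-free family of dimension at most $d$, with any number of parameters. Such a function is defined where $S_\bt$ is finite. Let $\cD_d$ be the set of generalized Dedekind sums of dimension at most $d$, defined in \eqref{eq:dedekind} below. These are sums of products of $d$ or fewer periodic Bernoulli functions over a shifted lattice. Up to elementary terms, $\cD_2$ contains the classical Dedekind sum and its shifted versions.

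\subsection{Earlier work}
For one parameter, every Presburger family has an eventually quasi-polynomial counting function \cite{BGW}, and quantifiers can be eliminated using integer division \cite{MS}. For several parameters, the main result of \cite{BGNW} builds on \cite{NP} to give a $2$-parametric $\Sigma_2$ family whose counting function is not computable in polynomial time unless $\mathsf P=\mathsf{NP}$. Under that hypothesis the family has no closed formula in polynomial-time functions. This method cannot apply to quantifier-free families, since Barvinok's algorithm \cite{Barvinok} counts those in polynomial time.

It is classical that lattice point counts can be expressed through generalized Dedekind sums; see \cite{Zagier,BP,BR}. Reciprocity laws evaluate these sums quickly \cite{GS}, but the number of steps grows with the input, so they do not give closed formulas.

The closest unconditional results concern the first step of the process above. Mansour, Schieber and Tiwari \cite{MST} proved that the gcd cannot be computed with a bounded number of arithmetic operations, comparisons and floors; see also \cite{vdD,vdDM}. Curtis \cite{Curtis} proved that the Frobenius number of three integers is not given by finitely many polynomials. We know of no earlier result that excludes closed formulas for a lattice point count once gcds and modular inverses are allowed.

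\subsection{Summary of results}
For $D\ge1$, consider the family of parallelepipeds
\[
P^D_\bt=\Big\{x\in\Z^D:\ 0\le\sum_{j=1}^D t_{ij}x_j<t_0\ \text{ for } i=1,\dots,D\Big\},
\qquad t_0>0,\quad \det(t_{ij})\ne0 .
\]
Our main result says that each dimension requires new functions.

\begin{thm}\label{thm:main}
For every $d\ge1$, the function $|P^{d+1}_\bt|$ has no closed formula over $\cC_d\cup\cD_d$.
\end{thm}

The dimension is sharp, since $|P^{d+1}_\bt|$ has a closed formula over $\cD_{d+1}$ (Lemma~\ref{lem:programs}). The first corollary answers Question~\ref{q:main}.

\begin{cor}\label{cor:two}
For every finite set $\mathcal F\subset\bigcup_d(\cC_d\cup\cD_d)$ there is a quantifier-free $2$-parametric family whose counting function has no closed formula over $\mathcal F$.
\end{cor}

\begin{cor}\label{cor:triangle}
The number of $(x_1,x_2)\in\N^2$ with $t_1x_1+t_2x_2\le t_3$, as a function of positive integers $t_1,t_2$ and $t_3\ge0$, has no elementary closed formula.
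\end{cor}

\subsection{Structure of the rest of the paper}
Section~\ref{sec:programs} turns a closed formula into a program that asks for Dedekind sums in a bounded number of rounds. We will show that one round can always be removed, which leads to a contradiction.

Section~\ref{sec:descent} studies such a program when its inputs are rational functions, of degree $O(n)$, of a large number $T$. The answers depend on the residue class of $T$. However, the first round sees this residue only modulo certain determinants, whose total degree in the coefficients is $O(n^d)$.

Section~\ref{sec:proof} shows that counting in dimension $d+1$ sees the residue of $T$ modulo Hankel determinants of total degree about $n^{d+1}$. So the first round misses one of them, and we can hide a number there. We then enlarge the hidden part until it is a whole instance of the counting problem. At that point the first round is useless. Section~\ref{sec:summary} discusses the scope of the result.

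Several ingredients are borrowed. Restricting to polynomially parametrized inputs is the basic move of \cite{MST}. Polytopes with polynomial coefficients were studied in \cite{CLS,BGW}. Removing one round at a time is modelled on round elimination in communication complexity \cite{MNSW}. Writing one instance as a signed sum of generic ones is a form of random self-reduction \cite{BF}.

\section{Dedekind sums and programs}\label{sec:programs}

A \emph{grid} is a set $\Gamma=A\Z^d+\beta$ with $A\in\GL_d(\Q)$ and $\beta\in\Q^d$. Consider the space of functions on $\Gamma$ spanned by indicators of rational polyhedra. We use the following theorem of Lawrence and Khovanskii--Pukhlikov (see \cite{BP}). There is a linear map from this space to meromorphic functions of $\eta\in\mathbb C^d$, the \emph{generating function}, with two properties. If a polyhedron $P$ contains no line, its indicator goes to the continuation of $\sum_{z\in P\cap\Gamma}e^{-\langle\eta,z\rangle}$. If $P$ contains a line, its indicator goes to $0$.

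Write $Z(\Gamma;\eta)$ for the generating function of the orthant $z\ge0$. Choose a positive integer $q$ with $q\Z^d\subseteq A\Z^d$. Summing geometric series gives $\eta_1\cdots\eta_d\,Z(\Gamma;\eta)=\sum_{\mu\in\N^d}s_\mu(\Gamma)\eta^\mu$, where
\begin{equation}\label{eq:dedekind}
s_\mu(\Gamma)=\sum_{z\in\Gamma\cap[0,q)^d}\ \prod_{j=1}^d\frac{(-1)^{\mu_j}q^{\mu_j-1}}{\mu_j!}\,B_{\mu_j}(z_j/q)
\end{equation}
and $B_m$ is the Bernoulli polynomial. The functions $(A,\beta)\mapsto s_\mu(A\Z^d+\beta)$ are the \emph{Dedekind sums of dimension $d$}. For example, $s_1(\Z+\beta)=\frac12-\{\beta\}$, and $s_{(1,1)}\big(\Z^2+\Z(\frac1b,\frac ab)\big)=s(a,b)+\frac14$ for coprime $a,b>0$.

The \emph{Hermite basis} of a lattice $A\Z^2$ is its unique basis matrix $\left(\begin{smallmatrix}h_{11}&0\\h_{21}&h_{22}\end{smallmatrix}\right)$ with $h_{11}>0$ and $0\le h_{21}<h_{22}$.

A function on $\Q^k$ is \emph{rational by cases} if finitely many polynomial sign conditions split $\Q^k$ into pieces, on each of which it is a rational function. All coefficients here are rational. Linear algebra and polynomial division of bounded size are rational by cases. So is the sign at $+\infty$ of a polynomial of bounded degree, as a function of its coefficients.

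\begin{definition}
A \emph{$d$-program with $r$ rounds} takes a tuple of rational inputs. In each round it makes a fixed finite number of \emph{calls}. A call returns either a specified Dedekind sum of a grid of dimension at most $d$, or the Hermite basis of a planar lattice. It returns $0$ if its matrix is singular. The arguments $A,\beta$ of each call are rational by cases in the inputs and the answers of earlier rounds. The output is rational by cases in the inputs and all the answers.
\end{definition}

Running several programs side by side does not increase the number of rounds.

\begin{lem}\label{lem:programs}
Every function in $\cC_d$ has a closed formula over $\cD_d$. Every closed formula over $\cC_d\cup\cD_d$ is computed by a $d$-program.
\end{lem}

\begin{proof}
Let $h_j$ be the indicators of the inequalities $a_j\cdot x\ge b_j$ defining a family of dimension $d$. The indicator of $S_\bt$ is an integer polynomial in the $h_j$.

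Suppose that $\sum_{j\in J}\lambda_ja_j=0$ with all $\lambda_j\ne0$. Then $\sum_{j\in J}\lambda_j(a_j\cdot x-b_j)$ is constant. So either the pattern ``$h_j=1$ exactly when $\lambda_j>0$'' or its opposite never occurs on $J$. This gives a relation expressing $\prod_{j\in J}h_j$ through shorter products. Repeating, we are left with products whose vectors $a_j$ are independent. Those with fewer than $d$ factors have generating function $0$.

Thus $\sum_{x\in S_\bt}e^{-\langle\xi,x\rangle}$ is an integer combination of terms
\[
e^{-\langle\eta,b\rangle}Z(A\Z^d-b;\eta),\qquad \eta=A^{-\top}\xi ,
\]
where the $d$ rows of $(A,b)$ are among the $(a_j,b_j)$. The coefficients depend only on signs of minors. Take the homogeneous part of degree $|\mu|$ in $\xi$, put it over a common denominator, and divide. This recovers $\sum_{x\in S_\bt} x^\mu$ from finitely many Dedekind sums, by operations that are rational by cases.

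For the second statement, programs can be composed, so it remains to treat the elementary operations. The floor comes from $s_1$. For integers $a>0$ and $b$, the Hermite basis of $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)\Z^2$ has $h_{11}=\gcd(a,b)$. When this is $1$, the entry $h_{21}$ is the inverse of $b$ modulo $a$.
\end{proof}

\section{Running a program on rational functions}\label{sec:descent}

Let $\tau\in\Q$. We say that a statement holds \emph{for almost all $T\equiv\tau$} if, for some positive integer $q$, it holds for all sufficiently large $T\in\tau+q\Z$. If $U\in\GL_d(\Q[T])$ and $\gamma\in\Q[T]^d$, then
\begin{equation}\label{eq:stable}
U(T)\Z^d+\gamma(T)=U(\tau)\Z^d+\gamma(\tau)\qquad\text{for almost all }T\equiv\tau .
\end{equation}
Indeed, $U(\tau)^{-1}U(T)$ has determinant $1$. Both $U(\tau)^{-1}U(T)-I$ and $U(\tau)^{-1}(\gamma(T)-\gamma(\tau))$ are polynomials in $T-\tau$ without constant term, so they are integral when $T-\tau$ is divisible enough. Our first task is to reduce a general call to grids of the form \eqref{eq:stable}.

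\subsection{A decomposition of the orthant}
Fix a grid $\Gamma\subset\Q^d$. For a nonzero row vector $p$, let $\hat p=\pm p$ be the vector whose first nonzero entry is positive. For independent rows $p_1,\dots,p_d$, let $\sigma(p_1,\dots,p_d)$ be $\sgn\det(\hat p_1,\dots,\hat p_d)$ times the generating function of $\{z:\hat p_kz\ge0\text{ for all }k\}$. For dependent rows let $\sigma=0$. Then $\sigma$ is alternating and is unchanged when a row is rescaled. Also $\sigma(I)=Z(\Gamma;\eta)$, where we identify a matrix with its list of rows.

The next identity is a version of the Shintani cocycle relation; compare \cite{Hill}.

\begin{lem}\label{lem:cocycle}
For nonzero rows $p_0,\dots,p_d$ we have $\sum_{k=0}^d(-1)^k\sigma(p_0,\dots,p_{k-1},p_{k+1},\dots,p_d)=0$.
\end{lem}

\begin{proof}
We may assume that the rows span $\Q^d$. Let $\omega=(\epsilon,\epsilon^2,\dots,\epsilon^d)^\top$ with $\epsilon>0$ small. Then $p_k(z+\omega)\ne0$ on $\Gamma$. Let $h_k$ be the indicator on $\Gamma$ of $p_k(z+\omega)>0$. If $p_k=\hat p_k$, this is the indicator of $\hat p_kz\ge0$.

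Negating $p_k$ replaces $h_k$ by $1-h_k$, and a product of fewer than $d$ factors has generating function $0$. So, whatever their signs, $\sigma$ of $d$ independent rows is the sign of their determinant times the generating function of the product of their $h_k$.

Let $\lambda_k$ be $(-1)^k$ times the determinant omitting $p_k$, so that $\sum_k\lambda_kp_k=0$. After negating some rows, the nonzero $\lambda_k$ all have the same sign. Let $J$ be their index set. Then $\prod_{k\in J}h_k=0$ and $\prod_{k\in J}(1-h_k)=0$. Multiply the second relation by $\prod_{k\notin J}h_k$ and expand. The term with $d+1$ factors vanishes by the first relation, and the terms with $d$ factors give the lemma.
\end{proof}

Now let $K$ be a field and let $Q\in K[T]^{d\times d}$ be nonsingular. Put $\nu=\deg\det Q$, and let $\mathcal P$ be the $K[T]$-module spanned by the rows of $Q$. It has codimension $\nu$ in $K[T]^d$. For $w\in\N^d$ write $|w|=\sum_jw_j$ and
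\[
\mathcal P_w=\{p\in\mathcal P:\ \deg p_j<w_j\text{ for all }j\},
\]
where $\deg0=-\infty$. Call $u\in\N^d$ \emph{normal} if $|u|=\nu$ and $\mathcal P_u=0$.

For normal $u$, the vectors with $\deg p_j<u_j$ for all $j$ form a complement to $\mathcal P$. So there is a unique matrix $M_u$ with rows in $\mathcal P$ and
\begin{equation}\label{eq:popov}
M_u=(I+O(1/T))\diag(T^{u_1},\dots,T^{u_d}).
\end{equation}
Its determinant has degree $\nu$, so $M_uQ^{-1}\in\GL_d(K[T])$. Conversely, if $|u|=\nu$ and such a matrix exists, then it is a basis of $\mathcal P$, and \eqref{eq:popov} shows that $\mathcal P_u=0$. These are the shifted Popov bases of Hermite--Pad\'e approximation \cite{Mahler,BLV}. The next lemma plays the role of the reductions of \cite{AR,Barvinok} over $\Q[T]$.

\begin{lem}\label{lem:decomp}
Let $K=\Q$. For all sufficiently large rational $T$ and every grid,
\[
\sigma(I)=\sum_{u\text{ normal}}\sigma(M_u(T)).
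\]
\end{lem}

\begin{proof}
For $d=1$ this is invariance under rescaling, so let $d\ge2$. For each $w\in\N^d$ with $|w|=\nu+1$, a dimension count gives a nonzero $p(w)\in\mathcal P_w$. Take $T$ so large that no $p(w)$ vanishes at $T$.

Cut the simplex $\{w\in\mathbb R_{\ge0}^d:\sum_jw_j=\nu+1\}$ by the hyperplanes $w_j\in\Z$, and triangulate the resulting complex without new vertices. Let $C$ be its fundamental chain. Let $\phi(w)$ be the $i$th unit row, where $i$ is least with $w_i>0$. By the oriented form of Sperner's lemma, $\sigma(\phi_*C)=\sigma(I)$.

The prism operator $h$ between the vertex maps $p$ and $\phi$ satisfies $p_*C-\phi_*C=\partial hC+h\partial C$. By Lemma~\ref{lem:cocycle}, $\sigma(\partial hC)=0$. On the facet $w_i=0$, both $p(w)$ and $\phi(w)$ have $i$th entry $0$. So every tuple in $h\partial C$ is dependent, and $\sigma(p_*C)=\sigma(I)$.

Consider a maximal simplex, and let $u$ be the coordinatewise minimum of its vertices. Then $|u|\le\nu$, and each vertex lies in $u+\{0,1\}^d$. The determinant of the corresponding rows $p(w)$ has degree at most $|u|$ and is divisible by $\det Q$. It therefore vanishes unless $|u|=\nu$, in which case the vertices are $u+e_1,\dots,u+e_d$. Every $u$ with $|u|=\nu$ gives one such simplex, and all of them are positively oriented.

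For such a $u$, the coefficient of $T^\nu$ in the determinant is the product over $k$ of the coefficients of $T^{u_k}$ in $p(u+e_k)_k$. If it is nonzero, the rows rescale to a matrix satisfying \eqref{eq:popov}, so $u$ is normal. Conversely, if $u$ is normal, then $p(u+e_k)$ is a nonzero multiple of row $k$ of $M_u$. This identifies $\sigma(p_*C)$ with the sum in the lemma.
\end{proof}

\subsection{Descent}
We can now run a program on symbolic inputs without adding rounds.

\begin{prop}\label{prop:descent}
Let $\Pi$ be a $d$-program with $r$ rounds. Substitute for its inputs rational functions of $T$ of bounded degree, whose coefficients are rational by cases in new inputs $c$. There is a $d$-program $\Pi'$ with $r$ rounds and inputs $(c,\tau)$ that outputs the coefficients of some $R\in\Q(T)$ such that $\Pi$ returns $R(T)$ for almost all $T\equiv\tau$.

The first round of $\Pi'$ uses only $\tau$ and the coefficients of those substituted functions that the first round of $\Pi$ uses.
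\end{prop}

\begin{proof}
The program $\Pi'$ stores each quantity of $\Pi$ as a rational function of $T$, and decides signs at $T=+\infty$. It suffices to simulate one call by one round of calls, with bounds on the degrees and on the number of calls that do not depend on $(c,\tau)$.

Consider a call for $s_\mu(\Gamma)$, where $\Gamma=A(T)\Z^d+\beta(T)$. (Smaller dimensions are treated in the same way.) Choose a nonzero polynomial $\delta$ such that $Q=\delta A^{-1}$ is a polynomial matrix. For each normal $u$, let $L_u$ be $M_u/\delta$ with its rows negated as necessary so that each satisfies $p=\hat p$ for large $T$. Lemma~\ref{lem:decomp} gives
\begin{equation}\label{eq:sum}
Z(\Gamma;\eta)=\sum_u\pm Z(L_u\Gamma;L_u^{-\top}\eta).
\end{equation}
Here $U_u=L_uA$ lies in $\GL_d(\Q[T])$. Write $L_u\beta=\gamma_u+\zeta_u$, where $\gamma_u$ is polynomial and $\zeta_u=O(1/T)$. By \eqref{eq:stable}, for almost all $T\equiv\tau$,
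\[
L_u\Gamma=\Gamma_u+\zeta_u(T),\qquad \Gamma_u=U_u(\tau)\Z^d+\gamma_u(\tau).
\]
Each coordinate takes a discrete set of values on $\Gamma_u$. So for large $T$, the condition $z_j+\zeta_{u,j}\ge0$ on $\Gamma_u$ means $z_j\ge0$ if $\zeta_{u,j}\ge0$, and $z_j>0$ otherwise. The indicator of $z_j>0$ is $1$ minus that of $-z_j\ge0$, and the term $1$ contributes a polyhedron containing a line. Hence
\[
Z(L_u\Gamma;\eta)=\pm e^{-\langle\eta,\zeta_u\rangle}Z(J_u\Gamma_u;J_u\eta)
\]
for a diagonal matrix $J_u$ of signs. Insert this in \eqref{eq:sum}, multiply by $\eta_1\cdots\eta_d$, and take the homogeneous part of degree $|\mu|$. We obtain $s_\mu(\Gamma)$ as a rational function of $T$. Its coefficients are found by rational operations from the numbers $s_{\mu'}(J_u\Gamma_u)$ with $|\mu'|\le|\mu|$. These calls can all be made at once.

Now consider a call for the Hermite basis of $A(T)\Z^2$. Column operations over $\Q[T]$ give
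\begin{equation}\label{eq:hermite}
A=\begin{pmatrix}f_{11}&0\\f_{21}&f_{22}\end{pmatrix}U,\qquad U\in\GL_2(\Q[T]),
\end{equation}
where $f_{11},f_{22}>0$ for large $T$ and $f_{21}/f_{22}=O(1/T)$. Call for the Hermite basis $(h_{ij})$ of $U(\tau)\Z^2$. By \eqref{eq:stable}, the product $(f_{ij})(h_{ij})$ is a lower triangular basis of $A(T)\Z^2$. The ratio of the entries in its second row is $h_{21}/h_{22}+O(1/T)$. If this ratio is negative for large $T$, add the second column to the first. The result is the Hermite basis.

Every step is rational by cases, and the size of every step is bounded in terms of the degrees.
\end{proof}

The next proposition is the only place where the dimension of the calls matters.

\begin{prop}\label{prop:degree}
Fix a $d$-program $\Pi$. Suppose that the substituted functions are quotients of polynomials in $\Q[c][T]$ of degree $O(n)$ in $T$ and total degree $O(1)$ in $c$. Then there are a nonzero $\Delta\in\Q[c]$ of degree $O(n^d)$, a finite set $\cL\subset\Q[c][1/\Delta]$, and a choice of $\Pi'$ with the following property. If
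\begin{equation}\label{eq:blind}
\Delta(c)\ne0,\qquad\tau\in\Z,\qquad\tau\varphi(c)\in\Z\quad\text{for all }\varphi\in\cL,
\end{equation}
then the first round of $\Pi'$ receives the same answers at $(c,\tau)$ as at $(c,0)$. The implied constant does not depend on $n$ or on the number of variables $c$.
\end{prop}

\begin{proof}
The cases of the first round of $\Pi$ involve finitely many rational expressions $A,\beta$. After substitution, their numerators and denominators still have degree $O(n)$ in $T$ and $O(1)$ in $c$. Discard those that are identically undefined or singular. For the rest, carry out the algebra in the last proof over $K=\Q(c)$, with $\delta$ and $Q$ also obeying these degree bounds. We collect in $\Delta$ the polynomials that must be inverted. First include the leading coefficients in $T$ of the denominators, of the numerator of $\det A$, of $\delta$ and of $\det Q$. These have degree $O(1)$.

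For a Dedekind sum we have $\nu=O(n)$, so there are $O(n^{d-1})$ indices $u$. Consider the linear map that sends a polynomial row $y$ to the coefficients of $T^i$ in $(yQ)_j$, for all $j$ and all $i\ge u_j$. Only rows $y$ of degree $O(n)$ are relevant, so its matrix has size $O(n)$ and entries of degree $O(1)$ in $c$. The index $u$ is normal exactly when this map is injective. In that case the rows of $M_uQ^{-1}$ are the preimages of certain unit vectors.

For each $u$ that is normal over $K$, include in $\Delta$ one nonzero maximal minor. It has degree $O(n)$. Then $U_u$, $U_u^{-1}$ and $\gamma_u$ have coefficients in $\Q[c][1/\Delta]$. Where $\Delta(c)\ne0$, the normal indices are the same as over $K$, and $U_u,\gamma_u$ are obtained by specialization, up to the signs of rows. The total degree added is $O(n^d)$.

For a Hermite basis, write the first row of $A$ as a scalar times a polynomial row $(p_1,p_2)$ with the same degree bounds. Let $e$ be the monic gcd of $p_1$ and $p_2$ over $K$. The requirement that $v_1p_1+v_2p_2$ be monic of degree $\deg e$ is a solvable linear system of size $O(n)$ in the coefficients of $v_1,v_2$. Cramer's rule gives a solution with a common denominator of degree $O(n)$, which we include in $\Delta$. Then $v_1p_1+v_2p_2=e$, and $\left(\begin{smallmatrix}v_1&-p_2/e\\v_2&p_1/e\end{smallmatrix}\right)$ has determinant $1$ and triangularizes $A$. We also include the leading coefficient of the numerator of the scalar. The remaining polynomial division then needs no new inverses, and we obtain the matrix $U$ of \eqref{eq:hermite}.

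So, where $\Delta(c)\ne0$, each first-round call of $\Pi'$ concerns a grid $J(U(\tau)\Z^d+\gamma(\tau))$. The sign matrix $J$ depends only on $c$, and $(U,\gamma)$ comes from a finite list over $\Q[c][1/\Delta]$. Let $\cL$ consist of the coefficients of all the $U(0)^{-1}U(T)$ and $U(0)^{-1}\gamma(T)$. Under \eqref{eq:blind}, these grids are the same at $\tau$ as at $0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and its corollaries}\label{sec:proof}

Fix $d\ge1$ and put $D=d+1$. From now on, ``program'' means $d$-program. Define
\[
F(A)=\big|A\Z^D\cap[0,1)^D\big|,\qquad A\in\GL_D(\Q).
\]
We will show that if $F$ is computed with $r\ge1$ rounds, then it is computed with $r-1$ rounds.

For vectors $\ell^-<\ell^+$, let $[\ell^-,\ell^+)$ be the half-open box that they span. Let $\one=(1,\dots,1)$. We will often need to ignore a small distortion of a lattice, which the following lemma allows.

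\begin{lem}\label{lem:robust}
Let $\Lambda\subset\Q^D$ be a lattice. Suppose that $M=I+O(S^{-2})$ and $m^\pm=\ell^\pm-S^{-1}\one+O(S^{-2})$ as $S\to\infty$. For large $S$, no point of $M\Lambda$ lies on the boundary of $[m^-,m^+)$, and
\[
|M\Lambda\cap[m^-,m^+)|=|\Lambda\cap[\ell^-,\ell^+)|.
\]
\end{lem}

\begin{proof}
Only finitely many $z\in\Lambda$ are relevant. For each of them, $(Mz)_j-m_j^\pm=z_j-\ell_j^\pm+S^{-1}+O(S^{-2})$. This is eventually positive if $z_j\ge\ell^\pm_j$, and eventually negative otherwise.
\end{proof}

\begin{definition}
A list $N_1,\dots,N_k$ of nilpotent rational $D\times D$ matrices of rank one is \emph{$r$-hidden} if some program with $r$ rounds computes
\[
\big|W(I+x_kN_k)\cdots(I+x_1N_1)\Z^D\cap[\ell^-,\ell^+)\big|
\]
from the inputs $W\in\GL_D(\Q)$, $\ell^-<\ell^+$ and $x\in\Q^k$, and its first round does not use $x$.
\end{definition}

\subsection{Hankel determinants}
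Fix $n$. For coefficients $a=(a_{jk})$, put $\alpha_j=\sum_{k=1}^{2n}a_{jk}T^{-k}$ for $1\le j\le d$. Let $A_a$ be the matrix of the map
\[
(y_1,\dots,y_D)\longmapsto\Big(y_1,\dots,y_d,\ y_D+\sum_{j=1}^d\alpha_jy_j\Big).
\]
For $u\in\N^d$ with $|u|\le n$, write
\[
T^u=\diag(T^{u_1},\dots,T^{u_d},T^{-|u|}),\qquad T^{-u}=(T^u)^{-1}.
\]
Consider the linear map sending polynomials $y_1,\dots,y_d$ with $\deg y_j<u_j$ to the coefficients of $T^{-1},\dots,T^{-|u|}$ in $\sum_j\alpha_jy_j$. Let $H_u(a)$ be its determinant, with $H_0=1$. Thus $H_u(a)=0$ exactly when $T^{-u}A_ay=O(1/T)$ for some nonzero polynomial vector $y$.

\begin{lem}\label{lem:hankel}
For $u\ne0$, the polynomials $H_u$ are irreducible and pairwise nonproportional, and $\deg H_u=|u|$. The rational zeros of $H_u$ are Zariski dense in its zero set.
\end{lem}

\begin{proof}
If $u_j>0$, the variable $a_{j,|u|+u_j-1}$ occurs in just one entry of the matrix, with cofactor $\pm H_{u-e_j}$. By induction, $H_u$ is nonzero and has degree one in this variable. It is homogeneous of degree $u_i$ in the coefficients of $\alpha_i$ for each $i$, which distinguishes different $u$.

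For fixed $(y_1,\dots,y_d)\ne0$, the $|u|$ equations saying that it lies in the kernel are independent linear equations in $a$. Indeed, they are triangular in the coefficients of any $\alpha_j$ with $y_j\ne0$. So the pairs $(y,a)$ form a vector bundle over a projective space. This bundle is irreducible, has dense rational points, and maps onto the zero set of $H_u$. Hence $H_u$ is a constant times a power of an irreducible polynomial. The exponent is $1$, because $H_u$ has degree one in some variable.
\end{proof}

The next lemma describes the lattice at scale $T^u$ near a zero of $H_u$.

\begin{lem}\label{lem:wall}
Let $u_j>0$, $v=u-e_j$, $E=e_je_D^\top$ and $\mathcal R=\Q[a][1/H_v]$.
\begin{enumerate}
\item If $H_v(a)\ne0$, every vector of Laurent polynomials is $A_ap+T^v\cdot O(1/T)$ for some polynomial vector $p$.
\item There are $U\in\SL_D(\mathcal R[T])$, a nonzero $\kappa\in\mathcal R$ and $B\in\SL_D(\mathcal R[1/\kappa])$ such that
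\[
T^{-u}A_a=(B+O(1/T))\,\big(I+(T/\kappa)E\big)\,U(T)^{-1}.
\]
Where $H_v(a)\ne0$, we have $\kappa(a)=0$ if and only if $H_u(a)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the first $d$ coordinates determine the coefficients of $p_i$ in degrees at least $v_i$. The lower coefficients are found from a system with determinant $H_v$. Finally $p_D$ removes the remaining polynomial part of the last coordinate.

Apply this over $\mathcal R$ to the columns of $T^v$. We get a polynomial matrix $U$ with $T^{-v}A_aU=I+O(1/T)$. Its determinant is a polynomial tending to $1$, so it equals $1$. Let $\kappa$ be the coefficient of $T^{-1}$ in entry $(D,j)$ of $T^{-v}A_aU$.

The matrix $G=T^{-u}A_aU$ is obtained from $T^{-v}A_aU$ by dividing row $j$ by $T$ and multiplying row $D$ by $T$. All its entries are $O(1)$ except $G_{DD}=T+O(1)$. Its column $j$ is $\kappa e_D+O(1/T)$. So $\kappa(a)=0$ implies $H_u(a)=0$.

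If $\kappa(a)\ne0$, then $G\,(I-(T/\kappa)E)$ is bounded and has determinant $1$. It therefore equals $B+O(1/T)$ with $\det B=1$. Such a matrix sends no nonzero polynomial vector to one that is $O(1/T)$, so $H_u(a)\ne0$. Since $H_u$ is a nonzero polynomial, $\kappa$ is nonzero.
\end{proof}

\subsection{Hiding one number}
A box of shape $T^u$ detects the vanishing of $H_u$, but handing it to the program would reveal $u$. We avoid this by writing it as a signed sum of large boxes taken from a family that does not depend on $u$.

\begin{prop}\label{prop:one}
If $F$ is computed by a program $\Pi$ with $r\ge1$ rounds, then some list of length one is $r$-hidden.
\end{prop}

\begin{proof}
\emph{Step 1: a determinant that the first round misses.}
Let $g$ be a $D\times D$ matrix of variables. Let $o$ be a vector of $D$ Laurent polynomials in $T$, with exponents in $[-2n,2n]$ and variable coefficients. Let $c=(a,g,o)$ collect all these variables, and give $\Pi$ the input
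\[
X(c,T)=\diag(o_1,\dots,o_D)^{-1}A_ag .
\]
When the $o_i$ are positive, $F(X)=|A_ag\Z^D\cap[0,o)|$.

Proposition~\ref{prop:degree} gives $\Pi'$, $\cL$ and a polynomial $\Delta$ of degree $O(n^d)$. Let $\Pi^0$ be $\Pi'$ with $\tau$ replaced by $0$ in the arguments of its first round. Under \eqref{eq:blind}, $\Pi^0$ has the same output as $\Pi'$.

The degrees of the $H_u$ with $u\in\N^d$ and $|u|\le n$ add up to at least a positive constant times $n^{d+1}$. By Lemma~\ref{lem:hankel}, we can therefore fix $n$ and $u\ne0$ such that $H_u$ does not divide $\Delta$. Choose $j$ with $u_j>0$, and take $v,E,U,\kappa,B$ from Lemma~\ref{lem:wall}.

\smallskip
\emph{Step 2: a base point.}
By Lemma~\ref{lem:hankel} there is a rational point $c_*=(a_*,g_*,o_*)$ such that
\[
H_u(a_*)=0,\qquad H_v(a_*)\,\Delta(c_*)\,\det g_*\ne0,
\]
and such that the coefficients of $T^{2n}$ in $o_*$ are positive. Then $\kappa(a_*)=0$. By Lemma~\ref{lem:wall}(1),
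\[
o_*=A_{a_*}p+b,\qquad T^{-u}b=\rho+O(1/T),
\]
where $p\in\Q[T]^D$ and $\rho\in\Q^D$. The vector $p$ has degree $2n$ and the same leading coefficients as $o_*$. Divide $g_*$ by a large and sufficiently divisible integer. This keeps $\Delta(c_*)\ne0$ and makes $k=g_*^{-1}p(0)$ an integer vector.

For variable $a$ and $g$, put
\[
g'=U(0)^{-1}g,\qquad N=g'^{-1}Eg'.
\]
Let $N_*$ be the value of $N$ at $c_*$. It is nilpotent of rank one, and we will show that it is $r$-hidden.

\smallskip
\emph{Step 3: curves through the base point.}
Take inputs $W,\ell^\pm,x$. Fix a rational point $a_1$ with $H_u(a_1)H_v(a_1)\ne0$, and let $g_1$ be the value of $U(0)B^{-1}W$ at $a_1$. Introduce a second variable $S$, put $\theta=S^2/(1+S^2)$, and define
\begin{align*}
a&=a_*+\theta(a_1-a_*),& o&=A_a\big(gk+p(T)-p(0)\big)+b,\\
g&=g_*+\theta(g_1-g_*),& \beta^\pm&=\theta\,(\ell^\pm-\rho-S^{-1}\one).
\end{align*}
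For $\varepsilon\in\{+,-\}^D$, let $\beta^\varepsilon$ have $i$th entry $\beta_i^{\varepsilon_i}$, and put
\[
c_\varepsilon(S)=(a,\ g,\ o+T^u\beta^\varepsilon).
\]
The last component has exponents in $[-2n,2n]$ and the same coefficients of $T^{2n}$ as $o_*$. Each of these $2^D$ curves satisfies $c_\varepsilon(0)=c_*$, and none depends on $x$. As $S\to\infty$,
\begin{equation}\label{eq:limit}
Bg'=W+O(S^{-2}),\qquad \rho+\beta^\pm=\ell^\pm-S^{-1}\one+O(S^{-2}).
\end{equation}
For large $S$, the quantities $\Delta(c_\varepsilon(S))$, $H_v$, $\kappa$ and $\det g$ are nonzero.

Enlarge $\cL$ by adding $\kappa$, the entries of $N$, and the coefficients of $g^{-1}p(T)$ and $g^{-1}U(0)U(T)^{-1}g$. All its members are rational functions of $c$ that are regular at $c_*$. So there is a polynomial $h(S)$ with $h(0)=1$ such that $h(S)\varphi(c_\varepsilon(S))$ is a polynomial for all $\varphi\in\cL$ and all $\varepsilon$. We can take $h$ to be a power of $1+S^2$ times a product of normalized denominators, so its degree is bounded and its coefficients are polynomials in $W$ and $\ell^\pm$. Put
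\[
\tau(S)=x\,\kappa\,h^2 .
\]
Since $\kappa$ vanishes at $S=0$, both $\tau$ and every $\tau\varphi=x(\kappa h)(h\varphi)$ are polynomials in $S$ without constant term. Hence \eqref{eq:blind} holds at every $(c_\varepsilon(S),\tau(S))$, with the enlarged $\cL$, for almost all $S\equiv0$.

\smallskip
\emph{Step 4: the count.}
Fix such an $S$. The following statements hold for almost all $T\equiv\tau$. By inclusion--exclusion,
\begin{equation}\label{eq:signed}
\sum_\varepsilon\Big(\prod_i\varepsilon_i\Big)F\big(X(c_\varepsilon,T)\big)
=\big|A_ag\Z^D\cap\big(o+T^u[\beta^-,\beta^+)\big)\big|.
\end{equation}
The vector $k+g^{-1}(p(T)-p(0))$ is integral, by \eqref{eq:blind}. So $o-b\in A_ag\Z^D$, and the right side of \eqref{eq:signed} equals
\[
\big|T^{-u}A_ag\Z^D\cap\big(T^{-u}b+[\beta^-,\beta^+)\big)\big|.
\]
By Lemma~\ref{lem:wall}(2) and \eqref{eq:stable}, we have $T^{-u}A_ag\Z^D=(I+O(1/T))\Lambda_S$, where
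\[
\Lambda_S=B\big(I+(\tau/\kappa)E\big)U(\tau)^{-1}g\,\Z^D .
\]
By \eqref{eq:blind} again, $U(\tau)^{-1}g\Z^D=g'\Z^D$. Thus $\Lambda_S=Bg'(I+xh^2N)\Z^D$.

Now $I+xh^2N$ lies in $\SL_D(\Q[S])$ and equals $I+xN_*$ at $S=0$. By \eqref{eq:stable} and \eqref{eq:limit}, for almost all $S\equiv0$,
\[
\Lambda_S=(I+O(S^{-2}))\,W(I+xN_*)\Z^D .
\]
Lemma~\ref{lem:robust} shows that $\Lambda_S$ avoids the boundary of $\rho+[\beta^-,\beta^+)$. So the errors $O(1/T)$ do not affect the count once $T$ is large. The same lemma then shows that \eqref{eq:signed} equals
\begin{equation}\label{eq:target}
\big|W(I+xN_*)\Z^D\cap[\ell^-,\ell^+)\big|
\end{equation}
for almost all $S\equiv0$ and, given $S$, for almost all $T\equiv\tau(S)$.

\smallskip
\emph{Step 5: the program.}
Run $2^D$ copies of $\Pi^0$ side by side on inputs $(c_\varepsilon,\tau)$. Form the signed sum of the resulting rational functions of $T$, and output its value if it is constant (and $0$ otherwise). This program has $r$ rounds, and its first round uses only the $c_\varepsilon$. On the inputs $c_\varepsilon(S),\tau(S)$, it returns \eqref{eq:target} for almost all $S\equiv0$.

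Apply Proposition~\ref{prop:descent} to this program, with the variable $S$ and residue $0$. The resulting rational function of $S$ is the constant \eqref{eq:target}. The new program has $r$ rounds. Its first round uses only the coefficients of the $c_\varepsilon(S)$, which do not involve $x$.
\end{proof}

\subsection{Hiding the whole instance}

\begin{prop}\label{prop:more}
If $N_1,\dots,N_k$ is $r$-hidden and $k\ge1$, then $N_1,\dots,N_k,N'$ is $r$-hidden for every nilpotent $N'$ of rank one.
\end{prop}

\begin{proof}
Write $N=N_k$. Some conjugate of $N$ under $\SL_D(\Q)$ is a nonzero multiple of $N'$. Rescaling the new input, we may assume that $V_1NV_1^{-1}=N'$ with $V_1\in\SL_D(\Q)$.

Let $\pi=(T-1)^2$. Factor $V_1$ into elementary matrices $I+\lambda e_ie_j^\top$, and replace each $\lambda$ by $(1-\pi^2)\lambda$. This gives $V\in\SL_D(\Q[T])$ with $V(0)=I$ and $V\equiv V_1\pmod{\pi^2}$. Let $y$ be the new input, and put
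\[
\tilde x=x_k+y-y/\pi,\qquad Y=\big(I+(y/\pi)N'\big)\,V\,(I+\tilde xN).
\]
We have $\big(I+(y/\pi)N'\big)V_1\big(I-(y/\pi)N\big)=V_1$, and $\pi^2$ divides $V-V_1$. So $Y\in\SL_D(\Q[T])$. Moreover $Y(0)=(I+yN')(I+x_kN)$.

Let $L=(I+x_{k-1}N_{k-1})\cdots(I+x_1N_1)$. By \eqref{eq:stable}, for almost all $T\equiv0$,
\[
WV(I+\tilde xN)L\,\Z^D=W\big(I-(y/\pi)N'\big)YL\,\Z^D=(I+O(T^{-2}))\,WY(0)L\,\Z^D .
\]
Run the given program on the matrix $WV(T)$, the box $[\ell^--T^{-1}\one,\ \ell^+-T^{-1}\one)$, and the numbers $x_1,\dots,x_{k-1},\tilde x$. By Lemma~\ref{lem:robust}, it returns the required count for almost all $T\equiv0$. Now apply Proposition~\ref{prop:descent} with $\tau=0$. The first round of the resulting program uses only $W$ and $\ell^\pm$.
\end{proof}

\begin{prop}\label{prop:drop}
If $F$ is computed by a program with $r\ge1$ rounds, then it is computed by a program with $r-1$ rounds.
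\end{prop}

\begin{proof}
Gaussian elimination writes every $L\in\SL_D(\Q)$ as a product of a bounded number of elementary matrices, and it is rational by cases. By Propositions~\ref{prop:one} and~\ref{prop:more}, there is an $r$-hidden list that contains every possible sequence of their directions as a subsequence. Set the unwanted $x_i$ to $0$, and take $W=I$. We obtain a program with $r$ rounds that computes
\[
G(T,L)=\big|L\Z^D\cap\big([0,T)\times[0,1)^{D-1}\big)\big|,\qquad T>0,\quad L\in\SL_D(\Q),
\]
whose first round uses only $T$.

Let $A\in\GL_D(\Q)$. After negating a column if necessary, $\delta=\det A$ is positive. Put $\lambda=\delta T/(\delta T+1)$ and
\[
L_1=\diag(1/\delta,1,\dots,1)\,A,\qquad L_2=\diag(\lambda/\delta,1/\lambda,1,\dots,1)\,A .
\]
Both matrices have determinant $1$. The numbers $G(T,L_1)$ and $G(T,L_2)$ count the points of $A\Z^D$ in the boxes
\[
[0,\delta T)\times[0,1)^{D-1}\qquad\text{and}\qquad[0,\delta T+1)\times[0,\lambda)\times[0,1)^{D-2}.
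\]
The second coordinate is discrete on $A\Z^D$, so for large $T$ we may replace $[0,\lambda)$ by $[0,1)$. Also $\delta Te_1\in A\Z^D$ for almost all $T\equiv0$. Hence
\[
F(A)=G(T,L_2)-G(T,L_1)\qquad\text{for almost all }T\equiv0 .
\]
Apply Proposition~\ref{prop:descent} with $\tau=0$ to this difference. We get a program for $F$ with $r$ rounds whose first round does not use $A$ at all. The answers in that round are fixed rational numbers, so the round can be deleted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $|P^D_\bt|$ has a closed formula over $\cC_d\cup\cD_d$. By Lemma~\ref{lem:programs}, it is computed by a program. A program can also find the denominator of a rational number $\xi$, because the Hermite basis of $\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)\Z^2$ has its reciprocal as $h_{11}$. So a program can write any $A\in\GL_D(\Q)$ as $(t_{ij})/t_0$ with integers $t_{ij}$ and $t_0>0$, and then $F(A)=|P^D_\bt|$.

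Thus $F$ is computed by a program. By Proposition~\ref{prop:drop}, it is computed by one with no rounds, so it is rational by cases. But $F(\diag(1/t,1,\dots,1))=\lceil t\rceil$ for rational $t>0$, and this does not agree with a single rational function for all large $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Choose $d$ with $\mathcal F\subset\cC_d\cup\cD_d$. We use the counting reduction of \cite[Theorem 3.2 and the remark after its proof]{BGNW}. It states that for every quantifier-free family $S_\bt$ there are a quantifier-free $2$-parametric family $S'$ and a polynomial map $f$ with integer coefficients such that $|S'_{f(\bt)}|=|S_\bt|$ whenever $S_\bt$ is finite. Apply this to $P^{d+1}_\bt$. A closed formula over $\mathcal F$ for $|S'|$ would give one for $|P^{d+1}_\bt|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triangle}]
Let $\Theta(t_1,t_2,t_3)$ be the number in question. Slice the parallelogram defining $P^2_\bt$ along the vertical lines through its vertices, and count column by column. Up to elementary terms, $|P^2_\bt|$ is then a signed sum of a bounded number of sums
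\[
\sum_{i=0}^{m-1}\Big\lfloor\frac{b-ai}{c}\Big\rfloor ,
\]
where the integers $a,b$ and $c,m>0$ are elementary in $\bt$. Adding multiples of $c$ to $a$ and $b$ changes such a sum by an elementary term, so we may assume that $a>0$ and $b\ge am$. The sum then equals $\Theta(a,c,b)-\Theta(a,c,b-am)-m$. An elementary formula for $\Theta$ would therefore contradict the case $d=1$ of Theorem~\ref{thm:main}.
\end{proof}

\section{Summary of results on closed formulas}\label{sec:summary}

By Corollary~\ref{cor:two}, no finite list of lattice point counts and Dedekind sums suffices for quantifier-free families with two parameters. The picture changes if we restrict the families or enlarge the notion of formula.

\medskip
$\bullet$ With one parameter, every family has an elementary closed formula, whatever its quantifiers \cite{BGW}. The same holds with any number of parameters if they never multiply a variable \cite{Woods}.

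\medskip
$\bullet$ Without the order relation, gcds and B\'ezout coefficients suffice for all families \cite[Section 4]{BGNW}. Corollary~\ref{cor:triangle} shows that three inequalities in the plane already go beyond these functions and the floor.

\medskip
$\bullet$ In a fixed dimension $d$, the Dedekind sums of dimension $d$ suffice for all quantifier-free families, by Lemma~\ref{lem:programs}. By Theorem~\ref{thm:main}, those of smaller dimension do not. In particular, classical and shifted Dedekind sums cannot count the lattice points in all rational polytopes of dimension $3$, although they do count Mordell's tetrahedra.

\medskip
$\bullet$ If the number of operations may grow with the bit length of $\bt$, then polynomially many suffice \cite{Barvinok}. If exponentiation is allowed, then every Kalm\'ar elementary function has a closed formula \cite{Mazzanti}. So some restriction of the kind we impose is necessary.

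\medskip
$\bullet$ Our theorem does not cover formulas whose basic functions include counting functions of \emph{quantified} families. Existential families are the natural next case, since they too can be counted in polynomial time \cite{BW}. To treat them by this method, one would need analogues of Propositions~\ref{prop:descent} and~\ref{prop:degree} for projections of the lattice points of a polytope.

\end{document}
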